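\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remar}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Cp}{Cap}

\title{Necessary and sufficient conditions for convergence and grow-up of finite points blow-up solutions of the fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge3$, $0<m<\frac{n-2}{n}$, and let $D$ be a smooth bounded domain or $\R^n$. Let $u$ solve $u_t=\Delta u^m$ with an initial value $u_0\ge0$ that has arbitrary singularities at $a_1,\dots,a_{i_0}\in D$, and let $\phi$ be the harmonic function determined by the data on $\partial D$ or at infinity. We bound $u^m-\phi$ from above and below for large $t$ by one function $\Theta(t)$, which is computed from $u_0$ by means of a Riesz capacity. This gives necessary and sufficient conditions on $u_0$ for $u$ to converge to $\phi^{1/m}$, to stay bounded, to tend to infinity, or to oscillate between $\phi^{1/m}$ and infinity. We also give a variational formula for the leading term of $\int_1^tu^m\,d\tau$. It characterizes convergence to singular steady states and yields the exact grow-up rate and profile for power-like data. If $u_0$ is radial near each $a_i$, then $u$ has a finite limit as $t\to\infty$ if and only if $r^{\frac{n-2}{m}-n}\int_{r<|x-a_i|<\delta}u_0\,dx$ has a finite limit as $r\to0$ for each $i$.

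\medskip
\noindent\textbf{Keywords.} fast diffusion equation, singular solution, large time behaviour, grow-up rate, Riesz capacity, Tauberian theorem
\end{abstract}

\section{Introduction}

This paper determines the large time behaviour of solutions of the fast diffusion equation
\begin{equation}\label{fde}
u_t=\Delta u^m,\qquad n\ge3,\quad 0<m<\frac{n-2}{n},
\end{equation}
whose initial value is singular at finitely many points. This range contains the exponent $m=\frac{n-2}{n+2}$ of the conformally flat Yamabe flow. In contrast with the range $\frac{n-2}{n}<m<1$ (see \cite{HP}), locally integrable data need not become bounded, and a point singularity may survive for all time. We write
\[
p=\frac1m,\qquad q=\frac1{1-m},\qquad \gamma_*=\frac{n-2}{m},\qquad\kappa=\gamma_*-n .
\]
The exponents $p$ and $q$ are conjugate, and $2<2q<n<\gamma_*$.

Let $D$ be a smooth bounded domain or $\R^n$, let $a_1,\dots,a_{i_0}\in D$ be distinct, and put $\Dh=D\setminus\{a_1,\dots,a_{i_0}\}$. We consider the problem
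\begin{equation}\label{problem}
u_t=\Delta u^m\ \text{ in }\Dh\times(0,\infty),\qquad u=f\ \text{ on }\partial D\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
with no boundary condition if $D=\R^n$.

For one point in a bounded domain, J.~L.~V\'azquez and M.~Winkler \cite{VW1} described the evolution of data comparable to $|x|^{-\gamma}$ and found the thresholds $\gamma=2q$ and $\gamma=\gamma_*$. In \cite{VW2} they constructed a solution oscillating between a constant and infinity. K.~M.~Hui and Sunghoon Kim \cite{HK} treated finitely many points, in bounded domains and in $\R^n$, for data bounded below by a positive constant. They proved that $u^m$ converges to a harmonic function if
\begin{equation}\label{power}
\lambda_i|x-a_i|^{-\gamma_i}\le u_0(x)\le\lambda_i'|x-a_i|^{-\gamma_i'}\quad\text{near each }a_i,\qquad 2q<\gamma_i\le\gamma_i'<\gamma_*,
\end{equation}
and that $u\to\infty$ if the lower bounds hold with $\gamma_1>\gamma_*$. K.~M.~Hui \cite{Hu} then proved uniqueness results and constructed an oscillating solution with several singular points. S.~Y.~Hsu \cite{Hs} removed the positive lower bound from the convergence theorem in bounded domains, still under \eqref{power}. J.~Takahashi and H.~Yamamoto \cite{TY} proved convergence in $\R^n\setminus\{0\}$ for explicit data of type \eqref{power} and applied it to the Yamabe flow. Convergence after rescaling to self-similar solutions is studied in \cite{HKs}.

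These results concern data with pointwise power bounds, or specially constructed data. We make no assumption on $u_0$ at the points $a_i$, and our conditions are both necessary and sufficient. The standing hypotheses are the following.
\begin{enumerate}
\item[(H1)] $0\le u_0\in L^{p_0}_{loc}(\overline D\setminus\{a_1,\dots,a_{i_0}\})$ for some $p_0>\frac{n(1-m)}2$.
\item[(H2)] If $D$ is bounded, then $0\le f\in L^\infty(\partial D\times(0,\infty))$ and $f(\cdot,t)\to g\in C(\partial D)$ uniformly as $t\to\infty$. In this case $\phi$ is the harmonic function with boundary value $g^m$. If $D=\R^n$, then $\int_{R<|x|<2R}|u_0-\mu_0|\,dx=o(R^n)$ as $R\to\infty$ for some constant $\mu_0\ge0$. In this case $\phi=\mu_0^m$.
\end{enumerate}
For $0<\e<1$ and $M>0$ let $u_{\e,M}$ be the bounded positive solution in $D\times(0,\infty)$ with initial value $\min(u_0,M)+\e$ and boundary value $f+\e$. By \emph{the solution} of \eqref{problem} we mean $u=\lim_{M\to\infty}u_M$, where $u_M=\lim_{\e\to0}u_{\e,M}$. For the data considered in \cite{HK} this is the solution constructed there.

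Let $\omega_n=|S^{n-1}|$, $\Gamma(x)=|x|^{2-n}/((n-2)\omega_n)$ and $I\psi=\Gamma*\psi$. Let $G$ be the Green function of $-\Delta$ in $D$ and $G_i=G(\cdot,a_i)$. We use the Riesz capacity
\[
\Cp(E)=\inf\Big\{\int_{\R^n}\psi^q\,dx:\ \psi\ge0,\ I\psi\ge1\text{ on }E\Big\}.
\]
It is countably subadditive and $\Cp(B_r)=cr^{n-2q}$, see \cite{AH}. Fix $\delta>0$ such that the closed balls $\overline{B_{2\delta}(a_i)}$ are disjoint and lie in $D$, and let $w_i=u_0\chi_{B_\delta(a_i)}$. For $s>0$ put
\begin{equation}\label{Lambda}
\Lambda(s;w)=\inf_{E\text{ Borel}}\Big\{\int_{\R^n\setminus E}w\,dx+s\Cp(E)\Big\},\qquad
\Lambda(s)=\sum_{i=1}^{i_0}\Lambda(s;w_i).
\end{equation}
The function $\Lambda$ is nondecreasing and concave. Taking small balls for $E$ shows that it is finite and that $\Lambda(s)=o(s)$ as $s\to\infty$. With $\Lambda'$ its right derivative, we define
\[
\Theta(t)=t^{q-1}\Lambda'(t^q).
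\]
In all the statements below (H1) and (H2) are assumed, $u$ is the solution of \eqref{problem}, and convergence means locally uniform convergence in $\Dh$.

\begin{thm}\label{thm1}
There is $L=L(n,m,i_0)>1$ with the following property. For every compact $K\subset\Dh$ there is $C>1$ such that
\begin{equation}\label{main}
C^{-1}\Theta(Lt)-o(1)\le u^m(x,t)-\phi(x)\le C\,\Theta(t/L)+o(1)\qquad\text{as }t\to\infty,
\end{equation}
uniformly for $x\in K$. The constant $C$ depends on $u_0$ and $f$ only through an upper bound for $\phi$.
\end{thm}

\begin{thm}\label{thm2}
As $t\to\infty$ the following hold.
\begin{enumerate}[(i)]
\item $u\to\phi^{1/m}$ if and only if $\Theta(t)\to0$. This is equivalent to $\Lambda(s)=o(s^{1-m})$ as $s\to\infty$.
\item $u$ stays locally bounded in $\Dh$ if and only if $\Theta(t)=O(1)$. This is equivalent to $\Lambda(s)=O(s^{1-m})$.
\item $u\to\infty$ if and only if $\Theta(t)\to\infty$.
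\item $u$ tends to $\phi^{1/m}$ along one sequence of times and to $\infty$ along another if and only if $\liminf\Theta=0$ and $\limsup\Theta=\infty$.
\end{enumerate}
\end{thm}

The capacity can be eliminated if $u_0$ does not concentrate inside the annuli $A_i(r)=\{r/2<|x-a_i|\le r\}$. For $0<r\le\delta$ let $Q_i(r)=\int_{A_i(r)}u_0\,dx$ and $Q=\max_iQ_i$. With $\sup\emptyset=0$, put
\[
\rho(t)=\sup\{r\le\delta:\ Q(r)>t^qr^{n-2q}\},\qquad
\beta(R)=\sup_{R<r\le\delta}\Big(\frac Rr\Big)^{\gamma_*-2q}r^\kappa Q(r).
\]

\begin{thm}\label{thm3}
Suppose that for each $i$ either $w_i$ is radial about $a_i$, or
\begin{equation}\label{RH}
\|u_0\|_{L^{n/(2q)}(A_i(r))}\le Cr^{2q-n}Q_i(r)\qquad\forall\,0<r\le\delta .
\end{equation}
Then \eqref{main} holds with $t^{q-1}\rho(t)^{n-2q}$ in place of $\Theta(t)$, where $L$ and $C$ now depend also on the constant in \eqref{RH}. Theorem \ref{thm2} holds with $\beta(R)$, $R\to0$, in place of $\Theta(t)$, $t\to\infty$. In particular, $u\to\phi^{1/m}$ if and only if $r^\kappa Q(r)\to0$ as $r\to0$, and $u$ stays locally bounded if and only if $r^\kappa Q(r)$ is bounded.
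\end{thm}

Condition \eqref{RH} holds, for instance, if on each annulus $u_0$ is at most a fixed multiple of its mean.

To obtain exact constants we refine $\Lambda$. Let $H(\alpha_1,\alpha_2)=\sup_{z\ge0}(\alpha_1z+\alpha_2z^m)\in[0,\infty]$, so that
\[
H(\alpha_1,\alpha_2)=(1-m)m^{q-1}(\alpha_2)_+^q|\alpha_1|^{1-q}\qquad\text{if }\alpha_1<0 .
\]
Let $\mathcal Z_t$ be the set of Lipschitz functions $\zeta:\R^n\times[0,t]\to[0,1]$ such that $\Delta\zeta\in L^\infty$ and $1-\zeta$ has compact support. Define
\begin{equation}\label{Mdef}
\E(\zeta)=\int_0^t\!\!\int_{\R^n}H(\zeta_\tau,\Delta\zeta)\,dx\,d\tau,\qquad
\M(t;w)=\inf_{\zeta\in\mathcal Z_t}\Big\{\int_{\R^n}w\,\zeta(\cdot,0)\,dx+\E(\zeta)\Big\},
\end{equation}
and $\M_i(t)=\M(t;w_i)$. Note that $\M_i$ does not depend on $D$, on $f$, or on the other singular points.

\begin{thm}\label{thm4}
Locally uniformly in $\Dh$,
\begin{equation}\label{exact}
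\int_1^t\big(u^m(x,\tau)-\phi(x)\big)\,d\tau=\sum_i\M_i(t)G_i(x)+o\Big(t+\sum_i\M_i(t)\Big)\qquad\text{as }t\to\infty .
\end{equation}
The solution converges to a finite limit as $t\to\infty$ if and only if $c_i=\lim_{t\to\infty}\M_i(t)/t$ exists and is finite for every $i$. In that case $u^m\to\phi+\sum_ic_iG_i$.
\end{thm}

\begin{cor}\label{cor5}
Suppose that $u_0(a_i+x)=(1+o(1))\lambda_i(x/|x|)|x|^{-\gamma_i}$ as $x\to0$, where $0<\lambda_i\in C(S^{n-1})$ and $\gamma:=\max_i\gamma_i\ge\gamma_*$. Then
\[
t^{-\theta}(u^m-\phi)\to\sum_{i:\,\gamma_i=\gamma}k_iG_i\quad\text{as }t\to\infty,\qquad\theta=\frac{m\gamma-(n-2)}{(1-m)\gamma-2},
\]
where $k_i=(1+\theta)\M(1;\lambda_i(x/|x|)|x|^{-\gamma})\in(0,\infty)$.
\end{cor}

For radial singularities the criterion of Theorem \ref{thm4} is explicit.

\begin{thm}\label{thm6}
Suppose that each $w_i$ is radial about $a_i$. Then $u$ converges to a finite limit as $t\to\infty$ if and only if
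\[
\lambda_i=\lim_{r\to0}\frac{\kappa}{\omega_n}\,r^\kappa\int_{r<|x-a_i|<\delta}u_0\,dx
\]
exists and is finite for every $i$. In that case $u^m\to\phi+(n-2)\omega_n\sum_i\lambda_i^mG_i$.
\end{thm}

\begin{remar}
Since $\Lambda$ is monotone in $u_0$, Theorems \ref{thm2} and \ref{thm3} give $u\to\phi^{1/m}$ whenever $u_0=o(|x-a_i|^{-\gamma_*})$ at each $a_i$. By comparison they give $u\to\infty$ whenever $|x-a_1|^{\gamma_*}u_0\to\infty$ at $a_1$, even without (H2). If a limit of $u$ is finite and positive, Schauder estimates give convergence in $C^2_{loc}(\Dh)$. If $u_0$ and $f$ are bounded below by a positive constant and $f$ is as regular as in \cite[Theorem 1.5]{HK}, they apply up to $\partial D$, because $u$ is bounded there by \cite[Lemma 2.9]{HK} and the maximum principle. Thus Theorems 1.3--1.9 of \cite{HK} are special cases. Because of the term $o(1)$, \eqref{main} gives no rate of convergence when $\Theta\to0$.
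\end{remar}

\begin{remar}
The masses of the annuli do not determine the behaviour in general. Let $i_0=1$, prescribe any masses $Q_j$ for the annuli $A_1(2^{-j}\delta)$, and spread the $j$th mass over a ball of radius $\e_j$ inside its annulus. Then $\Lambda(s)\le\sum_j\min(Q_j,Cs\e_j^{n-2q})\le Cs^{(1-m)/2}$ if the $\e_j$ are small enough, so $u\to\phi^{1/m}$. In the other direction, let $w_1$ be radial with mass $r_j^{-\kappa-1}$ on $A_1(r_j)$, $r_j=2^{-j^2}\delta$, and zero elsewhere. Then $\beta(R)\to\infty$, so $u\to\infty$ although $u_0$ vanishes on most dyadic annuli.
\end{remar}

Section \ref{sec2} estimates the mass released by the singularities up to time $t$. Apart from an error $o(t)$ it lies between $\Lambda(ct^q)$ and $\Lambda(Ct^q)$. No constant appears in front of $\Lambda$, so estimates at different times can be subtracted. In Section \ref{sec3} we do this and prove Theorems \ref{thm1}--\ref{thm3}. The remaining results are proved in Section \ref{sec4}.

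A few definitions will be used throughout. We write $v=u^m$ and $U(x,t)=\int_0^tv(x,\tau)\,d\tau$, and likewise for other solutions. For a function $\mu\ge0$ we write $\mu\preceq s$ if $\int_F\mu\le s\Cp(F)$ for all Borel sets $F$. We call $f$ \emph{simple} if for some $T>0$ it is a constant for $t<T$ and equals $g$ for $t\ge T$. If $D=\R^n$ this condition is void and $T=0$.

We call $h$ \emph{admissible} if $h=\int_DG(\cdot,y)\eta(y)\,dy$ with $0\le\eta\in C_c^\infty(D)$, $h\le1$, and $h=1$ on every $B_{2\delta}(a_i)$. The letter $\eta$ always denotes $-\Delta h$. Its support lies in $\Dh$, and $\int G_i\eta=h(a_i)=1$. For an example, let $S_0$ be smooth and concave with $S_0(z)=z$ for $z\le\frac12$ and $S_0(z)=1$ for $z\ge\frac32$. If $y\in D$ and $\ell$ is large, then $h=S_0(\ell G(\cdot,y))$ is admissible. Since $h-\ell G(\cdot,y)$ has compact support in $D$,
\begin{equation}\label{mean}
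\int_D\Phi\eta\,dx=\ell\,\Phi(y)\qquad\text{for every $\Phi$ harmonic in }D .
\end{equation}

\section{Capacity and a priori estimates}\label{sec2}

We first recall known properties of the solutions $u_{\e,M}$. They are smooth in $D\times(0,\infty)$ and monotone with respect to the data \cite[Section 2]{HK}, and the Cauchy problem is an $L^1$ contraction. If $u_1,u_2$ are two such solutions, or $u_2=0$, then Kato's inequality gives
\begin{equation}\label{kato}
\partial_t|u_1-u_2|\le\Delta|v_1-v_2|,\qquad\text{where }|v_1-v_2|\le|u_1-u_2|^m .
\end{equation}
For $B_{2R}(x_0)\subset D$ this implies the Herrero--Pierre estimate \cite{HP}
\begin{equation}\label{HP}
\int_{B_R(x_0)}|u_1-u_2|(\cdot,t)\le C\int_{B_{2R}(x_0)}|u_1-u_2|(\cdot,0)+Ct^qR^{n-2q}.
\end{equation}
By \cite[Theorem 2.1]{BV}, with $\vartheta=1/(2p_0-n(1-m))$,
\begin{equation}\label{BV}
\sup_{B_R(x_0)}u_{\e,M}(\cdot,t)\le Ct^{-n\vartheta}\Big(\int_{B_{2R}(x_0)}(u_0+\e)^{p_0}\Big)^{2\vartheta}+C\Big(\frac t{R^2}\Big)^q .
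\end{equation}
Locally bounded families of solutions are locally equicontinuous \cite{S}. Hence $u$ is a continuous distributional solution in $\Dh\times(0,\infty)$, and it is smooth where it is positive. If $f$ is simple, the Aronson--B\'enilan inequality $u_t\le qu/(t-T)$ holds for $u_{\e,M}$ (\cite{BC}, \cite[Lemma 2.2]{HK}). So $u_{\e,M}$ and $u$ satisfy
\begin{equation}\label{AB}
\Delta v(\cdot,t)\le\frac{q\,u(\cdot,t)}{t-T},\qquad (t-T)^{1-q}v(x,t)\text{ is nonincreasing for }t>T .
\end{equation}
As in \cite{HP}, we shall work with the equation integrated in time,
\begin{equation}\label{Ueq}
U_t^p-\Delta U=u(\cdot,0).
\end{equation}

We also need two facts on potentials. The first is a theorem of V.~G.~Maz'ya and I.~E.~Verbitsky \cite{MV}:
\begin{equation}\label{MV}
\mu\preceq s\quad\Longrightarrow\quad I\big((I\mu)^p\big)\le C(n,m)\,s^{p-1}I\mu .
\end{equation}
The second is elementary. For $0\le\mu\in L^1$ let $V_\mu=I((I\mu)^{p-1})$. Then
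\begin{equation}\label{dom}
V_\mu\le k\text{ a.e. on }\{\mu>0\}\quad\Longrightarrow\quad\mu\preceq k^{q-1}.
\end{equation}
Indeed, if $\psi\ge0$ and $I\psi\ge1$ on $F$, then $\int_F\mu\le\|\psi\|_q\|I(\mu\chi_F)\|_p$, and $\|I(\mu\chi_F)\|_p^p\le\int_FV_\mu\,\mu\le k\int_F\mu$.

The next lemma is closely related to the normability of the space of functions integrable with respect to a capacity (cf.\ \cite{OP}). We prove it directly.

\begin{lemm}\label{lem-dual}
Let $w=w_i$ and $s,\e>0$. There is a bounded function $\mu$ with $0\le\mu\le w$, $\mu\preceq s$ and $\int\mu\ge\Lambda(s/4;w)-\e$.
\end{lemm}

\begin{proof}
We have $\Lambda(s;w)\le\Lambda(s;\min(w,M))+\int_{|x-a_i|>r}(w-M)_++Csr^{n-2q}$. Letting $M\to\infty$ and then $r\to0$, we see that it suffices to treat bounded $w\ge0$ with compact support.

We claim first that for every such $w$ there is $\nu$ with
\begin{equation}\label{half}
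0\le\nu\le w,\qquad\nu\preceq s,\qquad\int\nu\ge\tfrac12\Lambda(s;w).
\end{equation}
By homogeneity we may take $s=1$. Since $(n-2)p>n$, we have $Iw\in L^p$. So the functional $\int\nu-\frac1p\int(I\nu)^p$ is weakly continuous on the weakly compact set $\{0\le\nu\le w\}\subset L^2$. Let $\nu$ maximize it. Then $V_\nu\le1$ a.e.\ on $\{\nu>0\}$ and $V_\nu\ge1$ a.e.\ on $\{\nu<w\}$. By \eqref{dom}, $\nu\preceq1$. The set $E=\{V_\nu\ge1\}$ satisfies $\int_{E^c}w\le\int\nu$ and $\Cp(E)\le\int(I\nu)^p=\int V_\nu\,\nu\le\int\nu$. This proves \eqref{half}.

Now let $E_0$ attain the infimum $\Lambda(s;w)$ up to $\e$. Choose a maximal disjoint family of Borel sets $F_j\subset E_0^c$ with $\int_{F_j}w>s\Cp(F_j)$. It is countable, because each $F_j$ has positive measure. By subadditivity $E=E_0\cup\bigcup_jF_j$ also attains the infimum up to $\e$, and by maximality $w\chi_{E^c}\preceq s$. Moreover
\[
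\int_{E^c}w+s\Cp(E)-\e\le\Lambda(s;w)\le\int_{E^c}w+\Lambda(s;w\chi_E).
\]
Hence \eqref{half}, applied to $w\chi_E$, gives $\nu\le w\chi_E$ with $\nu\preceq s$ and $\int\nu\ge\frac s2\Cp(E)-\e$. The function $\mu=w\chi_{E^c}+\nu$ satisfies $\mu\le w$, $\mu\preceq2s$ and $\int\mu\ge\Lambda(s/2;w)-\e$. It remains to replace $s$ by $s/2$.
\end{proof}

Capacitary test functions for equations with a power nonlinearity go back to P.~Baras and M.~Pierre \cite{BP}. We need a version that depends on time.

\begin{lemm}\label{lem-test}
Let $E\subset\overline{B_r(a)}$ be compact and $t,\e>0$. There is $\zeta\in\mathcal Z_t$ such that $\zeta_\tau\le0$, $\zeta(\cdot,0)=0$ on $E$, $1-\zeta$ is supported in $B_{2r}(a)\times[0,t]$, and $\E(\zeta)\le C_0t^q\Cp(E)+\e$, where $C_0=C_0(n,m)$.
\end{lemm}

\begin{proof}
For any $\e'>0$ there is $\psi\in C_c^\infty(B_{2r}(a))$ with $0\le\psi\le1$, $\psi=1$ on $E$, and
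\[
\int\big(|\Delta\psi|^q+|\nabla\psi|^{2q}\big)\,dx\le C\Cp(E)+\e' .
\]
To see this, scale to $r=1$, where the Riesz and Bessel capacities are comparable. The smooth truncation theorem (\cite{AP}, \cite[Section 3.3]{AH}) and a cut-off give such a $\psi$ with $\|\psi\|_{W^{2,q}}^q$ bounded as required. Then use the Gagliardo--Nirenberg inequality $\|\nabla\psi\|_{2q}^2\le C\|\psi\|_\infty\|D^2\psi\|_q$.

Let $S\in C^2(\R)$ equal $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$, with $S'(z)=-c\,[(z-\frac12)(1-z)]_+^q$. Then $|S''|^q\le C|S'|^{q-1}$. Put $\zeta=S(\psi(x)+\frac\tau{2t})$. We have $\zeta_\tau=S'/(2t)$ and $\Delta\zeta=S'\Delta\psi+S''|\nabla\psi|^2$. Hence $H(\zeta_\tau,\Delta\zeta)\le Ct^{q-1}(|\Delta\psi|^q+|\nabla\psi|^{2q})$, and the lemma follows.
\end{proof}

\begin{lemm}\label{lem-comp}
Let $O$ be bounded and open, and let $V_1,V_2\in C(\overline O\times[0,t])$ with $0\le\partial_\tau V_j\in C(O\times(0,t])$. Suppose that $(\partial_\tau V_1)^p-\Delta V_1\le(\partial_\tau V_2)^p-\Delta V_2$ in $\mathcal D'(O)$ for each $\tau\in(0,t]$. If $V_1\le V_2$ on the parabolic boundary, then $V_1\le V_2$ in $\overline O\times[0,t]$.
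\end{lemm}

\begin{proof}
Otherwise, for small $\e>0$, the function $V_1-V_2-\e\tau$ has a positive maximum at some $(x_0,\tau_0)\in O\times(0,t]$. Then $\partial_\tau V_1>\partial_\tau V_2$ at $(x,\tau_0)$ for all $x$ near $x_0$. So $(V_1-V_2)(\cdot,\tau_0)$ is strictly subharmonic near its maximum point $x_0$, which is impossible.
\end{proof}

\begin{lemm}\label{lem-mass}
There is $L_0=L_0(n,m,i_0)\ge1$ with the following property. If $f$ is simple and $h$ is admissible, then $N_h(t)=\int_0^t\int_D(v-\phi)\eta\,dx\,d\tau$ satisfies
\begin{equation}\label{mass}
\Lambda\big((t/L_0)^q\big)-o(t)\le N_h(t)\le\Lambda\big((L_0t)^q\big)+o(t)\qquad\text{as }t\to\infty .
\end{equation}
\end{lemm}

\begin{proof}
\textbf{Case 1}: $D$ is bounded.

Let $E_i\subset\overline{B_\delta(a_i)}$ be compact and let $\zeta_i$ be given by Lemma \ref{lem-test}. We test the equation for $u_{\e,M}$ with $h-\sum_i(1-\zeta_i)\ge0$, drop the term at time $t$, and use $z\,\partial_\tau\zeta_i+z^m\Delta\zeta_i\le H(\partial_\tau\zeta_i,\Delta\zeta_i)$. This gives
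\[
\int_DU_{\e,M}(\cdot,t)\,\eta\le\int_0^t\!\!\int_{\partial D}(f+\e)^m|\partial_\nu h|+\sum_i\Big(\int\min(w_i,M)\zeta_i(\cdot,0)+\E(\zeta_i)\Big)+C,
\]
where $C=|D|+\int_D(u_0-\sum_iw_i)$. For the integrable function $\min(w_i,M)$, the infimum in \eqref{Lambda} may be taken over compact subsets of $\overline{B_\delta(a_i)}$. So the sum may be replaced by $\Lambda(C_0t^q)$. Since $\int_{\partial D}g^m|\partial_\nu h|=\int\phi\eta$, letting $\e\to0$ and $M\to\infty$ gives $N_h(t)\le\Lambda(C_0t^q)+O(1)$.

For the lower bound let $s=c_1t^q$. By Lemma \ref{lem-dual} there is a bounded $\mu$ with $0\le\mu\le\sum_iw_i$, $\mu\preceq i_0s$ and $\int\mu\ge\Lambda(s/4)-1$. By \eqref{MV}, $I((I\mu)^p)\le C_1s^{p-1}I\mu$. The continuous function $Z=I\mu+I((I\mu)^p)/(C_1s^{p-1})$ satisfies $I\mu\le Z\le2I\mu$. As $s^{p-1}=c_1^{p-1}t^p$, we can fix $c_1=c_1(n,m,i_0)>0$ so that
\[
-\Delta Z\ge(2q/t)^pZ^p .
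\]
Let $k=(2\sup\phi)^p$ and $O=D$, and let $G_O$ be the Green operator of $O$. For $0\le\tau\le t$ put
\begin{equation}\label{sub}
V(\cdot,\tau)=G_O[\mu-k]-(1-\tau/t)^qZ+(\tau-T)\phi .
\end{equation}
Then $V_\tau\ge0$. Since $(q-1)p=q$,
\[
V_\tau^p-\Delta V\le(2q/t)^p(1-\tau/t)^qZ^p+k+(\mu-k)+(1-\tau/t)^q\Delta Z\le\mu .
\]
The function $U_{\e,M}(\cdot,\tau)$ is the sum of the Green potential of the bounded function $u_{\e,M}(\cdot,0)-u_{\e,M}(\cdot,\tau)$ and the Poisson integral of $\int_0^\tau(f+\e)^m$. So $U_{\e,M}$ is continuous on $\overline D\times[0,t]$, and $V\le(\tau-T)g^m\le U_{\e,M}$ on $\partial D$. Also $V(\cdot,0)\le0$. By \eqref{Ueq} and Lemma \ref{lem-comp}, $V\le U_{\e,M}$ for $M\ge\|\mu\|_\infty$. Hence $U(\cdot,t)\ge G_D[\mu]+t\phi-C$. We multiply by $\eta$ and use $\int G_D[\mu]\eta=\int\mu h=\int\mu$. This gives $N_h(t)\ge\Lambda(c_1t^q/4)-O(1)$.

\medskip\noindent\textbf{Case 2}: $D=\R^n$.

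We first prove \eqref{mass}, with the same $\Lambda$, for the solution $\hat u$ with initial value $\hat u_0=\mu_0+\sum_iw_i$. Let $M>\mu_0$, $z=\hat u_{\e,M}-(\mu_0+\e)$ and $y=\hat v_{\e,M}-(\mu_0+\e)^m$. These functions are integrable on $\R^n\times(0,t)$ and satisfy $z_\tau=\Delta y$ and $0\le y\le z^m$. Since $\partial_\tau\zeta_i\le0$, we still have $z\,\partial_\tau\zeta_i+y\Delta\zeta_i\le H(\partial_\tau\zeta_i,\Delta\zeta_i)$. The test function of Case 1 therefore gives the upper bound.

For the lower bound we use \eqref{sub} with $O=B_R$ and $R=t^{q/n}$. On $\partial B_R$ we have $V\le\tau\mu_0^m\le\hat U_{\e,M}$, so Lemma \ref{lem-comp} applies. On the support of $\eta$ it gives, for large $t$,
\[
\hat U(\cdot,t)\ge I\mu-CR^{2-n}\int\mu-CR^2+t\phi .
\]
Since $\int\mu\le Ct^q$, both error terms are $O(t^{2q/n})=o(t)$, as required.

It remains to show that $\int_0^t\int|v-\hat v|\eta=o(t)$. The function $e=|u_0-\hat u_0|$ is locally integrable in $\R^n$, and $\int_{B_R}e=o(R^n)$ by (H2). Since $h\le C|x|^{2-n}$, it follows that $\int_{B_{2R}}eh=o(R^2)$. Let $h_R$ be $h$ multiplied by a standard cut-off function between $B_R$ and $B_{2R}$. For large $R$ we have $|\Delta h_R+\eta|\le CR^{-n}$. We test \eqref{kato} with $h_R$ and use H\"older's inequality and \eqref{HP}. After passing to the limit in $\e$ and $M$ we get
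\[
\int_0^t\!\!\int|v-\hat v|\eta\le\int_{B_{2R}}eh+Ct\Big(R^{-n}\int_{B_{4R}}e+(t/R^2)^q\Big)^m .
\]
Take $R=j\sqrt t$, divide by $t$, and let $t\to\infty$ and then $j\to\infty$.
\end{proof}

\section{Asymptotic behaviour of solutions}\label{sec3}

In the three lemmas of this section $f$ is simple. We denote by $\overline v[s,t]$ the mean of $v(x,\cdot)$ over $[s,t]$. By \eqref{AB}, for fixed $\sigma>1$ and $t\to\infty$,
\begin{equation}\label{avg}
(1-o(1))\,\sigma^{1-q}\,\overline v[t,\sigma t]\le v(\cdot,t)\le(1+o(1))\,\sigma^{q-1}\,\overline v[t/\sigma,t].
\end{equation}
By the concavity of $\Lambda$,
\begin{equation}\label{Theta}
\Theta(\sigma t)\le\sigma^{q-1}\Theta(t)\quad(\sigma\ge1),\qquad t\,\Theta(t)\le\Lambda(t^q)=\Lambda(1)+q\int_1^t\Theta(\tau)\,d\tau .
\end{equation}

\begin{lemm}\label{lem-harnack}
For every compact $K\subset\Dh$ there is $C$, independent of $u_0$ and $f$, such that $\sup_Kv(\cdot,2t)\le C\inf_Kv(\cdot,t)$ for all large $t$.
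\end{lemm}

\begin{proof}
We argue for $u_{\e,M}$, uniformly in $\e$ and $M$, and omit these indices. Choose connected open sets with $K\subset O\Subset O'\Subset\Dh$. By \eqref{BV}, for large $t$ we have $u\le Ct^q$ in $O'$, that is $u\le Ctv$, with $C$ independent of the data. Then \eqref{AB} gives $\Delta v\le Cv$ in $O'$. The weak Harnack inequality \cite[Theorem 8.18]{GT} yields $\int_Ov(\cdot,t)\le C\inf_Ov(\cdot,t)$.

Let $t_j=t+\frac{jt}{2n}$ and $W_j=\int_{t_j}^{2t}v\,d\tau$ for $0\le j\le n$. For $j\ge1$ we have $W_j\le W_{j-1}$ and, by \eqref{AB},
\[
-\Delta W_j\le u(\cdot,t_j)\le Ct\,v(\cdot,t_j)\le CW_{j-1}\quad\text{in }O'.
\]
Fix $r>0$ with $nr<\operatorname{dist}(K,\partial O)$. The mean value inequality gives $W_j(x)\le C\int_{B_r(x)}\Gamma(x-y)W_{j-1}(y)\,dy$ whenever $B_r(x)\subset O$. Since $\Gamma\chi_{B_r}\in L^{n/(n-1)}$, its $n$-fold convolution is bounded. Using \eqref{AB} twice more, we get on $K$
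\[
t\,v(\cdot,2t)\le CW_n\le C\int_OW_0\le Ct\int_Ov(\cdot,t).\qedhere
\]
\end{proof}

\begin{lemm}\label{lem-rough}
Let $h$ be admissible and $\sigma>1$. As $t\to\infty$, with $c,C>0$ depending only on $n,m,i_0$,
\begin{align}
N_h(\sigma t)-N_h(t)&\le C\sigma^qt\,\Theta(t/L_0)+o(t),\label{inc1}\\
N_h(2L_0^2t)-N_h(t)&\ge ct\,\Theta(2L_0t)-o(t),\label{inc2}\\
N_h(t)-N_h(s)&\ge-o(t)\qquad\text{uniformly for }0\le s\le t.\label{inc3}
\end{align}
On every compact $K\subset\Dh$ we have, for large $t$,
\begin{equation}\label{rough}
c_K\Theta(4L_0t)-o(1)\le v(x,t)\le C_K\big(1+\Theta(t/(4L_0))\big).
\end{equation}
The constants $c_K,C_K>0$ depend on $u_0$ and $f$ only through an upper bound for $\phi$.
\end{lemm}

\begin{proof}
By \eqref{mass}, up to $o(t)$, the left side of \eqref{inc1} is at most $\Lambda((L_0\sigma t)^q)-\Lambda((t/L_0)^q)$, and that of \eqref{inc2} is at least $\Lambda((2L_0t)^q)-\Lambda((L_0t)^q)$. Both estimates now follow from concavity.

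Let $u^\circ\le u$ be the solution with initial value $u_0-\sum_iw_i$ and the same $f$. Its function $\Lambda$ vanishes, so $N_h^\circ(t)=o(t)$ by \eqref{mass}. This gives \eqref{inc3}.

Fix $h$, put $F(t)=\int v(\cdot,t)\eta$, and enlarge $K$ so that it contains the support of $\eta$. By Lemma \ref{lem-harnack} and \eqref{avg},
\[
\sup_Kv(\cdot,t)\le CF(t/2)\le\frac Ct\int_{t/4}^{t/2}F,\qquad
\inf_Kv(\cdot,t)\ge cF(2t)\ge\frac ct\int_{2t}^{4L_0^2t}F .
\]
Now \eqref{rough} follows from \eqref{inc1} and \eqref{inc2}.
\end{proof}

\begin{lemm}\label{lem-limit}
Let $1\le s_k<t_k$, $t_k\to\infty$, $b_k\ge ct_k$ for some $c>0$, and $W_k=b_k^{-1}\int_{s_k}^{t_k}(v-\phi)\,d\tau$. Suppose that, locally uniformly in $\Dh$, $W_k$ is bounded and $(u(\cdot,s_k)+u(\cdot,t_k))/b_k\to0$. Suppose also that $\limsup_k\int W_k\eta\le B$ for all admissible $h$, with $B<\infty$ independent of $h$. Then along a subsequence
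\[
W_k\to\sum_ic_iG_i,\qquad c_i\ge0,\qquad\sum_ic_i=\lim_k\int W_k\eta\quad\text{for every admissible }h .
\]
\end{lemm}

\begin{proof}
We have $\Delta W_k=(u(\cdot,t_k)-u(\cdot,s_k))/b_k\to0$ and $W_k\ge-\phi/c$. So a subsequence converges to a harmonic function $W$ in $\Dh$ that is bounded below. By B\^ocher's theorem, $W=\sum_ic_iG_i+\Phi$ with $c_i\ge0$ and $\Phi$ harmonic in $D$. By \eqref{inc3}, $0\le\int W\eta\le B$ for every admissible $h$. With $h$ as in \eqref{mean} this reads $0\le\sum_ic_i+\ell\,\Phi(y)\le B$ for all large $\ell$. Hence $\Phi(y)=0$ for every $y\in D$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
It suffices to treat simple $f$. Indeed, given $\e>0$, choose $T$ with $|f-g|\le\e$ for $t\ge T$. Then $f$ lies between two simple functions, which equal $0$ and $\|f\|_\infty$ before $T$, and $(g-\e)_+$ and $g+\e$ afterwards. The two corresponding solutions enclose $u$ and have the same $\Theta$. Their harmonic functions tend to $\phi$ uniformly as $\e\to0$, and the constants in \eqref{main} do not depend on $\e$. So let $f$ be simple, and put $L=32L_0^3$.

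\medskip\noindent\textbf{Step 1}: the upper bound.

By \eqref{rough} and \eqref{Theta}, $v\le C_K(1+\Theta(t/L))$ on $K\times[t/2,t]$ for large $t$. This is enough when $\Theta(t/L)\ge1$. It remains to consider sequences $t_k\to\infty$ with $\Theta(t_k/L)\to\theta_\infty\le1$ and $\sup_K(v(\cdot,t_k)-\phi)\to d$, and to prove that $d\le C\theta_\infty$.

Fix $1<\sigma<2$. The solution is locally bounded on the time intervals $[t_k/2,t_k]$. By \eqref{inc1} and Lemma \ref{lem-limit}, along a subsequence,
\[
\overline v[t_k/2,t_k]\to\phi+\sum_ic_iG_i,\qquad\overline v[t_k/\sigma,t_k]\to\phi+\sum_ic_i^\sigma G_i,\qquad\sum_ic_i\le C\theta_\infty .
\]
The monotonicity in \eqref{AB} gives $\overline v[t_k/\sigma,t_k]\le C\,\overline v[t_k/2,t_k]$ with $C$ independent of $\sigma$. We let $k\to\infty$, divide by $G_i(x)$ and let $x\to a_i$. This gives $c_i^\sigma\le Cc_i$. Hence $d\le(\sigma^{q-1}-1)\sup\phi+C\theta_\infty$ by \eqref{avg}. Now let $\sigma\to1$.

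\medskip\noindent\textbf{Step 2}: $v\ge\phi-o(1)$ locally uniformly.

The solution $u^\circ\le u$ from the proof of Lemma \ref{lem-rough} has $\Theta=0$, so it stays locally bounded by \eqref{rough}. Lemma \ref{lem-limit} with $B=0$ gives $\overline{v^\circ}[t,\sigma t]\to\phi$ for every $\sigma>1$. The claim follows from \eqref{avg}.

\medskip\noindent\textbf{Step 3}: the lower bound.

If $c_K\Theta(4L_0t)\ge2\sup\phi$, the bound follows from \eqref{rough} and \eqref{Theta}. So we consider sequences $t_k\to\infty$ such that $\Theta(4L_0t_k)$ is bounded and $\Theta(Lt_k)\to\theta_\infty$. Put $t_k'=16L_0^2t_k$. By \eqref{rough} and \eqref{Theta}, $u$ is locally bounded on the intervals $[t_k',2L_0^2t_k']$. By \eqref{inc1}, \eqref{inc2} and Lemma \ref{lem-limit}, along a subsequence,
\[
\overline v[t_k',2L_0^2t_k']\to\phi+\sum_ic_iG_i,\qquad\sum_ic_i\ge c\,\theta_\infty .
\]
By \eqref{AB} and Step 2 there is $c_0=c_0(n,m,i_0)>0$ such that, locally uniformly,
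\begin{equation}\label{maxbound}
v(\cdot,t_k)\ge\max\Big(\phi,\ c_0\sum_ic_iG_i\Big)-o(1).
\end{equation}
We now replace this maximum by a sum. Let $\Phi=\phi-\e+\sum_i(c_0c_i-\e)G_i$. Near $\partial D$, or near infinity, we have $\Phi<\phi$. Near each $a_j$ we have $\Phi<c_0\sum_ic_iG_i$. So by \eqref{maxbound} there is an open set $O$ with $K\subset O\Subset\Dh$ such that $v(\cdot,t_k)\ge\Phi$ on $\partial O$ for large $k$. On $\{x\in O:v(x,t_k)<\Phi(x)\}$, \eqref{AB} gives $\Delta v(\cdot,t_k)\le q\sup_O|\Phi|^p/(t_k-T)\to0$. The maximum principle yields $v(\cdot,t_k)\ge\Phi-o(1)$ in $O$. Letting $\e\to0$, we obtain $\liminf_k\inf_K(v(\cdot,t_k)-\phi)\ge C^{-1}\theta_\infty$, which completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
The criteria in terms of $\Theta$ follow from \eqref{main}. Their equivalence with the conditions on $\Lambda$ follows from \eqref{Theta}.
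\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
We first check that $\mu=u_0\chi_{A_i(r)}$ satisfies
\begin{equation}\label{noconc}
\mu\preceq Cr^{2q-n}Q_i(r).
\end{equation}
Under \eqref{RH} this follows from H\"older's inequality and the Sobolev inequality $|F|^{1-2q/n}\le C\Cp(F)$. In the radial case $I\mu\le CQ_i(r)\max(r,|x-a_i|)^{2-n}$. Since $(n-2)(p-1)=2+\kappa$, we get $V_\mu\le CQ_i(r)^{p-1}r^{-\kappa}$. Then \eqref{dom} gives \eqref{noconc}, because $\kappa(q-1)=n-2q$.

Next we show that
\begin{equation}\label{compare}
\Lambda'(Ct^q)\le C\rho(t)^{n-2q},\qquad\Lambda'(ct^q)\ge c\rho(t)^{n-2q}.
\end{equation}
Since $2q<n$, the capacity is quasi-additive over dyadic annuli: $\sum_j\Cp(F\cap A_i(2^{-j}\delta))\le C\Cp(F)$, see \cite{Ai}. Summing \eqref{noconc} over the dyadic radii larger than $\rho(t)$, we find that $\nu=w_i\chi_{\{|x-a_i|>\rho(t)\}}$ satisfies $\nu\preceq s$ with $s=Ct^q$. Hence $\Lambda(s;w_i)\ge\int\nu$. On the other hand $\Lambda(2s;w_i)\le\int\nu+Cs\rho(t)^{n-2q}$. By concavity the first inequality in \eqref{compare} follows.

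Now let $Q_i(r)>t^qr^{n-2q}$, and take $s=ct^q$ with $c$ so small that $s\Cp(A_i(r))\le Q_i(r)/4$. Let $E$ attain $\Lambda(s;w_i)$ up to $\e<Q_i(r)/4$. Comparison with $E\cup A_i(r)$ shows that $\int_{A_i(r)\setminus E}u_0\le Q_i(r)/2$. So $\Cp(E)\ge cr^{n-2q}$ by \eqref{noconc}. Since $\Lambda(s/2;w_i)\le\Lambda(s;w_i)+\e-\frac s2\Cp(E)$ and $\e$ is arbitrary, we get $\Lambda'(s/2)\ge cr^{n-2q}$. This proves \eqref{compare}, and therefore \eqref{main} holds for $\widetilde\Theta(t)=t^{q-1}\rho(t)^{n-2q}$.

Finally, fix $k>0$ and relate $t$ and $R$ by $t^{q-1}R^{n-2q}=k$, that is $t^qR^{\gamma_*-2q}=k^p$. Then
\[
\widetilde\Theta(t)>k\iff\rho(t)>R\iff\beta(R)>k^p .
\]
So $\widetilde\Theta$ at infinity and $\beta^m$ at zero have the same upper limit and the same lower limit. Moreover $\limsup_{R\to0}\beta(R)=\limsup_{r\to0}r^\kappa Q(r)$. This gives the remaining assertions.
\end{proof}

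\section{Exact asymptotics and singular steady states}\label{sec4}

Let $u^i$ be the solution of the Cauchy problem with initial value $w_i$. All the results above apply to it, with one singular point and $\phi=0$. We first identify $\M_i(t)$ with the mass that $u^i$ has lost at infinity by time $t$.

\begin{lemm}\label{lem-var}
If $0\le w\in L^\infty(\R^n)$ has compact support and $u$ solves the Cauchy problem with initial value $w$, then
\begin{equation}\label{loss}
\M(t;w)=\int w-\int u(\cdot,t),\qquad U(\cdot,t)=I\big(w-u(\cdot,t)\big).
\end{equation}
Moreover $\M(t;\min(w_i,M))\to\M_i(t)$ as $M\to\infty$.
\end{lemm}

\begin{proof}
Let $u_\e$ have initial value $w+\e$. Then $u_\e-\e\ge0$ is bounded in $L^1$, and $U_\e-\e^mt=I(w+\e-u_\e)$. Letting $\e\to0$ gives the second formula. Testing the equation for $u$ with $1-\zeta$, where $\zeta\in\mathcal Z_t$, gives $\int u(\cdot,t)\ge\int w(1-\zeta(\cdot,0))-\E(\zeta)$. Hence $\M(t;w)\ge\int w-\int u(\cdot,t)$.

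We shall twice use the following observation. Suppose $\zeta$ has the properties defining $\mathcal Z_t$, except that we only know $\Delta\zeta\le\xi$ in distributions for some $\xi\in L^\infty$. Its mollifications in $x$ belong to $\mathcal Z_t$. Since $H$ is a supremum of linear functions with nonnegative coefficients, their energy is at most $\iint H(\zeta_\tau,\xi)$.

Both sides of the first formula in \eqref{loss} are Lipschitz in $w\in L^1$, so for the reverse inequality we may assume $w\in C_c^\infty$. Comparison with a stationary supersolution gives
\begin{equation}\label{tail}
u_\e^m\le\e^m+C(1+|x|^2)^{\frac{2-n}2}.
\end{equation}
Take $R$ large and $0\le\xi_1\in C_c^\infty(B_R)$ such that $\psi_1=G_{B_R}[\xi_1]$ satisfies $\psi_1\le1$, with equality on $B_{R/2}$. Let $\alpha=mu_\e^{m-1}$, and let $\xi\ge0$ be the smooth solution of the backward problem
\[
\xi_\tau+\Delta(\alpha\xi)=0\ \text{ in }B_R\times[0,t),\qquad\xi=0\ \text{ on }\partial B_R,\qquad\xi(\cdot,t)=\xi_1 .
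\]
Then $\psi=G_{B_R}[\xi]$ satisfies $\psi_\tau=\alpha\xi\ge0$, so $0\le\psi\le1$. Extend $\psi$ and $\xi$ by zero and put $\zeta=1-\psi$. Then $\Delta\zeta\le\xi$ and $H(\zeta_\tau,\xi)=(u_\e^m-\alpha u_\e)\xi$. Testing the equation for $u_\e$ with $\psi$ in $B_R$ gives
\[
\iint H(\zeta_\tau,\xi)=\int(w+\e)\psi(\cdot,0)-\int u_\e(\cdot,t)\psi_1+\int_0^t\!\!\int_{\partial B_R}u_\e^m|\partial_\nu\psi| .
\]
Here $\int_0^t\int_{\partial B_R}|\partial_\nu\psi|=\iint\xi=\iint\psi_\tau/\alpha\le p\int_{B_R}\sup_\tau u_\e^{1-m}$. Using \eqref{tail} and the observation above, and letting $\e\to0$, we obtain
\[
\M(t;w)\le\int w-\int_{B_{R/2}}u(\cdot,t)+CR^{2-n}\int_{B_R}(1+|x|)^{-2-\kappa}\,dx .
\]
The last term tends to zero as $R\to\infty$. This proves \eqref{loss}.

For the last assertion let $\zeta_1$ be almost optimal for $\min(w_i,M)$, and let $\zeta_2$ be given by Lemma \ref{lem-test} for $E=\overline{B_r(a_i)}$. By Kato's inequality, $\zeta=\min(\zeta_1,\zeta_2)$ satisfies $\Delta\zeta\le\chi_{\{\zeta_1\le\zeta_2\}}\Delta\zeta_1+\chi_{\{\zeta_1>\zeta_2\}}\Delta\zeta_2$. The same formula holds with equality for the time derivative. Since $\zeta(\cdot,0)$ vanishes near $a_i$, the observation gives
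\[
\M_i(t)\le\M(t;\min(w_i,M))+\int_{|x-a_i|>r}(w_i-M)_++Ct^qr^{n-2q}.
\]
Let $M\to\infty$ and then $r\to0$. The opposite inequality is clear from \eqref{Mdef}.
\end{proof}

The necessity part of Theorem \ref{thm6} rests on a rigidity property of the steady states. We prove it by a Carleman estimate. The choice of the cut-off in time is an idea from \cite{Ve}; see also \cite{BGM}.

\begin{lemm}\label{lem-uc}
Let $u\ge0$ be continuous and radial in $(\R^n\setminus\{0\})\times(0,\infty)$, and a smooth solution of \eqref{fde} where it is positive. Suppose that $|x|^{n-2}u^m=\ell+O(|x|^{-\kappa/2})$ as $|x|\to\infty$, locally uniformly in $t$, for a constant $\ell>0$. Then $u^m\equiv\ell|x|^{2-n}$.
\end{lemm}

\begin{proof}
Fix an open interval $J\Subset(0,\infty)$. Put $y=\log|x|$, $z=|x|^{n-2}u^m$ and $\xi=z-\ell$. For large $y$,
\[
\cL\xi:=\xi_{yy}-(n-2)\xi_y-k\,\xi_t=0,\qquad k=p\,e^{-\kappa y}z^{p-1}.
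\]
On a cylinder $|y-y_1|<1$, $|t-t_1|<e^{-\kappa y_1}$ this equation is uniformly parabolic after rescaling time. Interior estimates give $|\xi|+|\xi_y|+e^{-\kappa y}|\xi_t|\le Ce^{-\kappa y/2}$ for $t\in J$. Hence $\tilde\kappa:=-k_y/k\to\kappa$ and $k_t\to0$ as $y\to\infty$, uniformly on $J$.

\medskip\noindent\textbf{Step 1}. There are $y_0>0$ and $C$ such that, for all $\sigma\ge\kappa/4$ and $\psi\in C_c^\infty((y_0,\infty)\times J)$,
\begin{equation}\label{carl}
\sigma^3\|e^{\sigma y}\psi\|^2+\sigma\|e^{\sigma y}\psi_y\|^2\le C\|e^{\sigma y}\cL\psi\|^2,
\end{equation}
where the norms are taken in $L^2(dy\,dt)$.

Let $W=e^{\sigma y}\psi$, $a=\sigma(\sigma+n-2)$ and $b=2\sigma+n-2$. Then $e^{\sigma y}\cL\psi=X-Y$ with $X=W_{yy}+aW$ and $Y=bW_y+kW_t$. Integration by parts gives
\[
-2\iint XY=2\iint k_yW_yW_t+\iint k_t(aW^2-W_y^2).
\]
Also $2k_yW_yW_t=-2\tilde\kappa W_y(Y-bW_y)\ge\tilde\kappa(2b-\tilde\kappa)W_y^2-Y^2$. If $y_0$ is large, then $\tilde\kappa(2b-\tilde\kappa)\ge c\sigma$ for all $\sigma\ge\kappa/4$. Therefore
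\[
\|X-Y\|^2\ge\|X\|^2+c\sigma\|W_y\|^2-\sup|k_t|\,\big(a\|W\|^2+\|W_y\|^2\big).
\]
From $a\|W\|^2=\|W_y\|^2+\iint XW$ we get $a\|W\|^2\le2\|W_y\|^2+a^{-1}\|X\|^2$. So the first two terms on the right are at least $c\sigma(a\|W\|^2+\|W_y\|^2)$, and they absorb the third if $y_0$ is large. This proves \eqref{carl}. By a cut-off in $y$, \eqref{carl} extends to functions whose support is unbounded as $y\to\infty$, provided that its left side is finite.

\medskip\noindent\textbf{Step 2}. For every $\sigma$ and every $J'\Subset J$, the functions $e^{\sigma y}\xi$ and $e^{\sigma y}\xi_y$ lie in $L^2((y_0,\infty)\times J')$.

This is true for $\sigma=\kappa/4$. Assume it for some $\sigma\ge\kappa/4$. Let $\psi=\chi_1(y)\chi_2(t)\xi$, where $\chi_2\in C_c^\infty(J)$, and $\chi_1$ is smooth, vanishes near $y_0$ and equals $1$ for $y\ge y_0+1$. Then
\begin{equation}\label{Lpsi}
|\cL\psi|\le Ce^{-\kappa y}|\chi_1\chi_2'\xi|+C\chi_{[y_0,y_0+1]}(y),
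\end{equation}
so $e^{(\sigma+\kappa)y}\cL\psi\in L^2$. For $0<\theta\le\min(1,\kappa)$ the function $\psi^\e=(1+\e e^y)^{-\theta}\psi$ satisfies $|\cL\psi^\e|\le|\cL\psi|+C\theta(|\psi^\e|+|\psi^\e_y|)$. We apply \eqref{carl} to $\psi^\e$ with $\sigma+\theta$ in place of $\sigma$. For a small $\theta$ independent of $\sigma$, the last term is absorbed. Letting $\e\to0$ gives the claim for $\sigma+\theta$, and hence for all $\sigma$.

\medskip\noindent\textbf{Step 3}. Let $[t_1,t_2]\subset J$ and $d=(t-t_1)(t_2-t)$. Take $\chi_2=\exp(-d^{-3})$ on $(t_1,t_2)$ and $\chi_2=0$ elsewhere, so that $|\chi_2'|\le Cd^{-4}\chi_2$. Where $d^{-3}\le2\sigma y$ we have $e^{-\kappa y}|\chi_2'|\le C\sigma^{4/3}\chi_2$. Elsewhere $e^{\sigma y}|\chi_2'|\le C$. So \eqref{carl} and \eqref{Lpsi} give
\[
\sigma^3\|e^{\sigma y}\psi\|^2\le C\sigma^{8/3}\|e^{\sigma y}\psi\|^2+Ce^{2\sigma(y_0+1)}.
\]
Letting $\sigma\to\infty$, we find that $\xi=0$ for $y>y_0+1$ and $t_1<t<t_2$. Thus for each $t>0$ we have $u^m=\ell|x|^{2-n}$ for large $|x|$. Positive smooth solutions of \eqref{fde} are real analytic in $x$ \cite{Fr}. By continuation in the radius, the identity holds for all $x\ne0$.
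\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
Let $b(t)=t+\Lambda(t^q)$. By the comparison used at the start of the proof of Theorem \ref{thm1}, it suffices to prove \eqref{exact} for simple $f$. By \eqref{rough} and \eqref{Theta}, locally uniformly in $\Dh$,
\begin{equation}\label{small}
\int_1^tv\,d\tau\le Cb(t),\qquad u(\cdot,t)\le C\Big(\frac{b(t)}t\Big)^p=Cb(t)\Big(\frac{b(t)}{t^q}\Big)^{p-1}=o(b(t)).
\end{equation}
The same bounds hold for each $u^i$.

By \eqref{BV} and \eqref{small}, $U^i(\cdot,t)\le Cb(t)$ on $\partial B_{2\delta}(a_i)$. The approximations $U^i_M(\cdot,t)$ are subharmonic for $|x-a_i|>\delta$, and they vanish at infinity by \eqref{loss}. Hence $U^i(x,t)\le Cb(t)|x-a_i|^{2-n}$ for $|x-a_i|\ge2\delta$. By \eqref{AB} with $T=0$ we have $v^i\le qU^i/t$. Since $\gamma_*>n$, it follows that $\int_{|x-a_i|>2\delta}u^i(\cdot,t)\le C(b(t)/t)^p=o(b(t))$. Let $h$ be admissible for $\R^n$ and the point $a_i$. Lemma \ref{lem-var} and monotone convergence give
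\begin{equation}\label{flux}
\int U^i(\cdot,t)\,\eta=\M_i(t)+\int u^i(\cdot,t)(1-h)=\M_i(t)+o(b(t)).
\end{equation}
Together with Lemma \ref{lem-mass} for the $u^i$, this shows that $t+\sum_i\M_i(t)$ is comparable to $b(t)$ for large $t$.

Let $t_k\to\infty$. By \eqref{small} and \eqref{mass}, Lemma \ref{lem-limit} applies to $u$ and to each $u^i$, with $s_k=1$ and $b_k=b(t_k)$. Along a subsequence,
\[
\frac1{b_k}\int_1^{t_k}(v-\phi)\,d\tau\to\sum_ic_iG_i,\qquad\frac1{b_k}\int_1^{t_k}v^i\,d\tau\to c_i'\,\Gamma(\cdot-a_i),
\]
and $c_i'=\lim\M_i(t_k)/b_k$ by \eqref{flux}. The solutions $u_{\e,M}$ and $u^i_{\e,M}$ have the same initial value in $B_\delta(a_i)$. So $\int_0^t|v_{\e,M}-v^i_{\e,M}|\,d\tau$ is subharmonic in this whole ball by \eqref{kato}. Passing to the limit, and using \eqref{HP} for $\tau\le1$ and \eqref{small} for $\tau\ge1$, we obtain
\[
\int_1^t|v-v^i|(x,\tau)\,d\tau\le C\int_{A_i(\delta)}(U+U^i)(\cdot,t)\le Cb(t)\qquad\text{for }0<|x-a_i|<\delta/4 .
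\]
Hence $c_iG_i-c_i'\Gamma(\cdot-a_i)$ is bounded near $a_i$, and $c_i=c_i'$. Since the sequence $t_k$ was arbitrary, \eqref{exact} follows.

If $v$ has a finite limit, then $b(t)=O(t)$ by Theorem \ref{thm2}. Then \eqref{exact} and the linear independence of the $G_i$ show that each $\M_i(t)/t$ converges. Conversely, let $\M_i(t)/t\to c_i$ for all $i$. By \eqref{exact}, $\overline v[t,\sigma t]\to\phi+\sum_ic_iG_i$ for every $\sigma>1$. For simple $f$, \eqref{avg} with $\sigma\to1$ shows that $v$ has the same limit. The general case follows by comparison.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor5}}]
Let $w=\lambda(x/|x|)|x|^{-\gamma'}$ with $\lambda$ continuous and positive and $\gamma'>n$. By Lemma \ref{lem-test}, $\M(1;w)<\infty$. The substitution $\zeta(x,\tau)=\tilde\zeta(x/r,\tau/t)$ multiplies the two terms in \eqref{Mdef} by $r^{n-\gamma'}$ and $t^qr^{n-2q}$. Choosing $r$ so that these factors agree, we get
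\[
\M(t;w)=t^{\frac{\gamma'-n}{(1-m)\gamma'-2}}\M(1;w).
\]
The exponent is strictly increasing in $\gamma'$ and equals $1+\theta$ at $\gamma'=\gamma$. By \eqref{Mdef}, $\M$ is monotone in $w$, and $\M(t;\sigma w+e)\le\sigma\M(t;w)+\int e$ for $\sigma\ge1$ and $e\ge0$. Hence $t^{-1-\theta}\M_i(t)$ tends to $k_i/(1+\theta)$ if $\gamma_i=\gamma$, and to $0$ otherwise. The convergence now follows from \eqref{exact} and \eqref{avg} as in the previous proof. Finally, for the Cauchy problem with initial value $\lambda_i(x/|x|)|x|^{-\gamma}\chi_{B_\delta}$, Theorem \ref{thm3} gives $\liminf t^{-\theta}v>0$. So $k_i>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm6}}]
By Theorem \ref{thm4} it suffices to treat each $u^i$ separately. So let $D=\R^n$, $i_0=1$, $a_1=0$ and $u_0=w_1=w$. Put $P(r)=\int_{|x|>r}w$ and $\lambda(r)=\kappa\omega_n^{-1}r^\kappa P(r)$. By \eqref{HP} and \eqref{Ueq}, the radial functions $U_M(\cdot,\tau)$ and their Laplacians are bounded in $L^1_{loc}(\R^n\setminus\{0\})$, uniformly in $M$ and for bounded $\tau$. So they are locally uniformly Lipschitz in $x$, and $U$ is continuous on $(\R^n\setminus\{0\})\times[0,\infty)$.

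\medskip\noindent\textbf{Sufficiency.} For $\lambda>0$ and $C\in\R$ put
\[
V_{\lambda,C}(x,\tau)=\frac1\kappa\int_{|x|}^\infty\big(\lambda-\lambda(r)\big)r^{1-\gamma_*}\,dr+(C+\lambda^m\tau)|x|^{2-n}.
\]
The first term has Laplacian $\lambda|x|^{-\gamma_*}-w$. So $V=V_{\lambda,C}$ solves $V_\tau^p-\Delta V=w$ for $x\ne0$, and it tends to zero as $|x|\to\infty$.

If $\lambda>\limsup_{r\to0}\lambda(r)$ and $C$ is large, then $V_{\lambda,C}\ge0$ and $V_{\lambda,C}\to\infty$ as $x\to0$. The function $U_M\le I(\min(w,M))$ is bounded and vanishes at infinity. Lemma \ref{lem-comp}, applied to $U_M$ and $V_{\lambda,C}+\e$ on large annuli, gives $U\le V_{\lambda,C}$.

If $0<\lambda<\liminf_{r\to0}\lambda(r)$ and $C$ is large, then $V_{\lambda,-C}(\cdot,0)\le0$. Since $\gamma_*>n$, we also have $V_{\lambda,-C}\to-\infty$ as $x\to0$, uniformly for bounded $\tau$. In the same way $U\ge V_{\lambda,-C}$.

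Thus $\lambda(r)\to\lambda_1$ implies $U(x,t)/t\to\lambda_1^m|x|^{2-n}$, and \eqref{avg} gives $v\to\lambda_1^m|x|^{2-n}$.

\medskip\noindent\textbf{Necessity.} Suppose that $v$ has a finite limit. By Theorem \ref{thm4}, $\M_1(t)/t\to(n-2)\omega_n\ell$ and $v\to\ell|x|^{2-n}$ for some $\ell\ge0$. By Theorem \ref{thm3} and summation over dyadic annuli, $\lambda(r)$ is bounded, and $\lambda(r)\to0$ if $\ell=0$. So let $\ell>0$. If $\lambda>\sup_r\lambda(r)$, the bound $U\le V_{\lambda,C}$ holds with $C=0$. Since $v\le qU/t$, we get
\begin{equation}\label{inv1}
v(x,t)\le C|x|^{2-n}\big(1+t^{-1}|x|^{-\kappa}\big).
\end{equation}
Newton's theorem applied to \eqref{loss} gives, after letting $M\to\infty$,
\[
U(x,t)=\int_{|x|}^\infty\Big(\M_1(t)-P(r)+\int_{|y|>r}u(y,t)\,dy\Big)\frac{dr}{\omega_nr^{n-1}}.
\]
With \eqref{inv1} this yields
\begin{equation}\label{inv2}
\Big||x|^{n-2}U(x,t)-\frac{\M_1(t)}{(n-2)\omega_n}\Big|\le C|x|^{-\kappa}\qquad\text{if }t|x|^\kappa\ge1 .
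\end{equation}

Let $r_k\to0$. The functions $u_k(x,t)=r_k^{\gamma_*}u(r_kx,r_k^{-\kappa}t)$ solve \eqref{fde} and satisfy \eqref{inv1} with the same constant. By equicontinuity a subsequence converges locally uniformly in $(\R^n\setminus\{0\})\times(0,\infty)$ to a radial solution $u_\infty$. By \eqref{inv2},
\[
\Big||x|^{n-2}\int_{t_1}^{t_2}v_\infty\,d\tau-\ell\,(t_2-t_1)\Big|\le C|x|^{-\kappa}\qquad\text{if }t_2>t_1\ge|x|^{-\kappa}.
\]
Moreover $t^{1-q}v_\infty$ is nonincreasing in $t$. Using intervals of length $|x|^{-\kappa/2}$ on both sides of $t$, we find that $|x|^{n-2}v_\infty=\ell+O(|x|^{-\kappa/2})$ as $|x|\to\infty$, locally uniformly in $t$. By Lemma \ref{lem-uc}, $u_\infty=\ell^p|x|^{-\gamma_*}$.

The initial values $u_{k,0}(x)=r_k^{\gamma_*}w(r_kx)$ satisfy $\int_{|x|>R}u_{k,0}\le CR^{-\kappa}$ for all $R>0$. So by \eqref{HP} and \eqref{Ueq}, for $\psi\in C_c^\infty(\R^n\setminus\{0\})$ and $t\le1$,
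\[
\Big|\int(u_k(\cdot,t)-u_{k,0})\psi\Big|\le C_\psi t
\]
uniformly in $k$. Hence $u_{k,0}\to\ell^p|x|^{-\gamma_*}$ weakly as measures on $\R^n\setminus\{0\}$, with uniformly small tails at infinity. Therefore
\[
\lambda(r_k)=\frac\kappa{\omega_n}\int_{|x|>1}u_{k,0}\,dx\to\ell^p .
\]
Since the sequence $r_k$ was arbitrary, $\lambda(r)\to\ell^p$ as $r\to0$.
\end{proof}

\end{document}
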